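\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\on}{\operatorname}
\newcommand{\eps}{\varepsilon}
\newcommand{\snorm}[1]{\lVert#1\rVert}

\title{A short proof that random power series have convergent points on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(z)=\sum_{n\ge1}\eps_na_nz^n$, with fixed complex coefficients $a_n$ and independent uniform signs $\eps_n$. Answering a question of Erd\H{o}s, Michelen and Sawhney showed that for $a_n=o(n^{-1/2})$ the series almost surely converges on a subset of the unit circle of Hausdorff dimension $1$. We give a short and elementary proof, based on steering the partial sums towards the origin and on the variance bound for convex functions of random signs. The proof also shows that, when $|a_n|$ decreases to zero, the condition of Dvoretzky and Erd\H{o}s for divergence on the whole circle is necessary as well as sufficient.
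\end{abstract}

\maketitle

\section{Introduction}

Let $(a_n)$ be a sequence of complex numbers, let $(\eps_n)$ be independent and uniform on $\{\pm1\}$, and set
\[P(z)=\sum_{n\ge1}\eps_na_nz^n.\]
The behavior of $P$ at a typical point of the unit circle is settled by the theorems of Kolmogorov and Fubini: with probability one, $P$ converges almost everywhere if $\sum|a_n|^2<\infty$ and diverges almost everywhere otherwise. In the second case there may still be exceptional points of convergence. Dvoretzky and Erd\H{o}s \cite{DE59} showed that almost surely there are none if $|a_n|\ge c_n$ for a positive monotone sequence $c_n\to0$ with
\begin{equation}\label{eq:DE}
\limsup_{N\to\infty}\frac{\sum_{n\le N}c_n^2}{\log(1/c_N)}>0.
\end{equation}
This covers $|a_n|\ge c\,n^{-1/2}$ for every $c>0$, and Erd\H{o}s \cite[p.~254]{Erd61} asked whether exceptional points appear as soon as $a_n=o(n^{-1/2})$. Michelen and Sawhney \cite{MS25} proved that they do.

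\begin{theorem}[Michelen--Sawhney]\label{thm:main}
If $n^{1/2}|a_n|\to0$, then almost surely $P(z)$ converges for some $z$ with $|z|=1$.
\end{theorem}

They also determined the dimension of the set of such points.

\begin{theorem}[Michelen--Sawhney]\label{thm:dim}
If $n^{1/2}|a_n|\to0$, then almost surely the set $\{z:|z|=1\text{ and }P(z)\text{ converges}\}$ has Hausdorff dimension $1$.
\end{theorem}

This note gives a short, self-contained proof of both theorems. All that we use about the coefficients is that there is a positive nonincreasing sequence $c_n\to0$ with
\begin{equation}\label{eq:hyp}
|a_n|\le c_n\qquad\text{and}\qquad\sum_{n\le N}|a_n|^2=o\big(\log(1/c_N)\big).
\end{equation}
When $n^{1/2}|a_n|\to0$, this holds with $c_n=Cn^{-1/2}$ for a large constant $C$.

\subsection{Outline of proof of Theorem \ref{thm:main}}

We first recall the argument of \cite{MS25}, which is the only earlier proof known to us. There the series is cut into blocks, and a point is good for the $k$th block if the partial sums within the block are $o(1)$ and the whole block sums to $O(k^{-2})$. This is a rare event. Its probability is estimated by a Lindeberg comparison with Gaussians, the Gaussian correlation inequality and a Brownian small-ball bound. Good points are then counted on a sequence of nets by the second moment method, using derivative bounds, a two-point Gaussian coupling and the large sieve. For Theorem~\ref{thm:dim}, a Frostman measure is built on a refined branching process.

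From \cite{MS25} we keep the plan of exposing one block at a time and following the surviving points by means of an expectation and a variance. Two changes make all of the tools just listed unnecessary.

The first is to the notion of a good point. We use blocks whose standard deviations $\sigma_k$ tend to zero slowly. We ask only that the partial sums within the $k$th block be $O(\sigma_k)$, and that the block push the sum of all earlier terms towards the origin by at least $\sigma_k/8$. Since $\sum\sigma_k=\infty$, this forces convergence to $0$. The event now has probability bounded below by a constant, which can be read off from second and fourth moments. Steering partial sums towards a target is a classical idea for lacunary series, going back to a theorem of Paley proved by Weiss \cite{Wei59}. See \cite{KS23} for a result of that type with dimension $1$, and \cite{NP24} for related work on the range of random power series inside the disc.

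The second change is that we never estimate the correlation of two points. We work with the Lebesgue measure of the set of survivors. A smoothed version of this measure is a difference of two \emph{convex} functions of the new signs, and Parseval's identity shows that both have very small Lipschitz constants. Such functions have small variance. So at least a sixteenth of the survivors, in measure, pass each test, up to an error that is superexponentially small in $k$. The sets of survivors are therefore nonempty, and compactness gives Theorem~\ref{thm:main}. The same recursion can absorb the loss of any family of short arcs $J$ with $\sum|J|^s\le1$, where $s<1$, and this gives Theorem~\ref{thm:dim}.

\begin{remark}
The proof yields two further statements. First, suppose that $|a_n|$ is positive and decreases to $0$, and take $c_n=|a_n|$. Then exactly one of \eqref{eq:DE} and \eqref{eq:hyp} holds. Thus $P$ almost surely diverges on the whole circle if \eqref{eq:DE} holds, and almost surely converges on a set of dimension $1$ if it fails. Second, suppose that \eqref{eq:hyp} holds and $\sum|a_n|^2=\infty$, and fix $w\in\mb{C}$. Replacing $S_k$ by $S_k-w$ below shows that almost surely $P$ converges to $w$ on a set of dimension $1$.
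\end{remark}

\subsection{Notation and organization of the paper}

Let $\mb{T}=\mb{R}/\mb{Z}$, $e(\theta)=e^{2\pi i\theta}$ and $t_+=\max\{t,0\}$. The Lebesgue measure of $A\subseteq\mb{T}$ is denoted by $|A|$.

Section~\ref{sec:main} begins with the choice of blocks. Good points are defined in Section~\ref{subsec:conv}, and the probability of being good is bounded in Section~\ref{subsec:one-pt}. Section~\ref{subsec:conc} contains the variance estimate, from which Theorem~\ref{thm:main} is deduced in Section~\ref{subsec:comp} and Theorem~\ref{thm:dim} in Section~\ref{sec:dim}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

If $\sum|a_n|^2<\infty$, then almost surely $P$ converges almost everywhere on the circle, and both theorems hold. From now on we assume \eqref{eq:hyp} and $\sum|a_n|^2=\infty$. Given positive integers $N_1<N_2<\cdots$, write
\[I_k=\{N_k,\ldots,N_{k+1}-1\},\qquad\sigma_k=\Big(\sum_{n\in I_k}|a_n|^2\Big)^{1/2},\qquad\beta_k=\sigma_k^{-1}\max_{n\in I_k}|a_n|.\]

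\begin{lemma}\label{lem:blocks}
The $N_k$ can be chosen so that $\sigma_k>0$, $\sigma_k\to0$, $\sum_k\sigma_k=\infty$ and $\beta_k^{1/k}\to0$.
\end{lemma}

\begin{proof}
Take $N_1$ with $c_{N_1}<1$, and for $N\ge N_1$ put
\[\delta(N)=\sup_{m\ge N}\bigg(\frac{\sum_{n\le m}|a_n|^2}{\log(1/c_m)}\bigg)^{1/2}.\]
This is positive and nonincreasing, and tends to $0$ by \eqref{eq:hyp}. Given $N_k$, let $N_{k+1}$ be minimal subject to $\sigma_k^2\ge\delta(N_k)+1/k$. Then $\sum\sigma_k=\infty$, and minimality gives $\sigma_k^2\le\delta(N_k)+1/k+c_{N_k}^2\to0$. Finally,
\[(k-1)\delta(N_k)\le\sum_{j<k}\sigma_j^2\le\delta(N_k)^2\log(1/c_{N_k}),\]
so $\beta_k\le\sqrt{k}\,c_{N_k}\le\sqrt{k}\exp(-(k-1)/\delta(N_k))$.
\end{proof}

Fix these blocks and set $b_n=a_n/\sigma_k$ for $n\in I_k$, so that $\sum_{n\in I_k}|b_n|^2=1$ and $|b_n|\le\beta_k\le1$. For $x\in\mb{R}^{I_k}$ define
\[X_k(\theta,x)=\sum_{n\in I_k}x_nb_ne(n\theta),\qquad M_k(\theta,x)=\max_{m\in I_k}\Big|\sum_{n=N_k}^{m}x_nb_ne(n\theta)\Big|.\]
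Here and below, we omit the argument $x$ when it equals $(\eps_n)_{n\in I_k}$. The partial sums $S_k(\theta)=\sum_{n<N_k}\eps_na_ne(n\theta)$ then satisfy $S_{k+1}=S_k+\sigma_kX_k$.

\subsection{Steering towards the origin: a criterion for convergence}\label{subsec:conv}

The good points for the $k$th block form the closed set
\[\mc{G}_k=\Big\{\theta\in\mb{T}:\on{Re}\big(\ol{S_k(\theta)}X_k(\theta)\big)\le-\tfrac18|S_k(\theta)|\ \text{ and }\ M_k(\theta)\le7\Big\}.\]

\begin{lemma}\label{lem:conv}
If $\theta\in\mc{G}_k$ for all large $k$, then $P(e(\theta))$ converges to $0$.
\end{lemma}

\begin{proof}
At a point of $\mc{G}_k$ we have $|X_k|\le7$ and
\[|S_{k+1}|^2\le|S_k|^2-\tfrac14\sigma_k|S_k|+49\sigma_k^2.\]
If $|S_k|\ge400\sigma_k$, the right side is at most $|S_k|^2-\sigma_k|S_k|/8\le(|S_k|-\sigma_k/16)^2$. If not, then $|S_{k+1}|\le407\sigma_k$. Hence, for any $\eta>0$ and all large $k$,
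\[|S_{k+1}|\le\max\{|S_k|-\sigma_k/16,\ \eta\}.\]
Since $\sum\sigma_k=\infty$, the sequence $|S_k|$ eventually enters $[0,\eta]$ and remains there. So $S_k\to0$. A partial sum of $P(e(\theta))$ ending in $I_k$ differs from $S_k$ by at most $7\sigma_k$, which also tends to $0$.
\end{proof}

\subsection{A one-point estimate: points are good with constant probability}\label{subsec:one-pt}

In this subsection and the next, we fix $k$ and condition on the signs $(\eps_n)_{n<N_k}$, so that $S_k$ is a fixed function. Let $u(\theta)=-\ol{S_k(\theta)}/|S_k(\theta)|$, with $u(\theta)=1$ where $S_k(\theta)=0$. Define the following functions of $(\theta,x)$:
\[Y=\on{Re}(uX_k),\qquad\phi=\max\{2-8Y,\ M_k-6\},\qquad F=1-\phi_++(\phi-1)_+.\]
The function $F$ takes values in $[0,1]$. It equals $1$ when $\phi\le0$ and vanishes when $\phi\ge1$. Since $\phi<1$ implies $Y>1/8$ and $M_k<7$, we have
\begin{equation}\label{eq:sandwich}
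\mathbf{1}\big[Y(\theta)\ge\tfrac14\text{ and }M_k(\theta)\le6\big]\le F(\theta)\le\mathbf{1}[\theta\in\mc{G}_k].
\end{equation}

\begin{lemma}\label{lem:one-pt}
We have $\mb{E}F(\theta)\ge1/16$ for all $\theta$ outside a set of measure at most $4\beta_k^2$.
\end{lemma}

\begin{proof}
Write $Y(\theta)=\sum_{n\in I_k}\eps_ny_n$ with $y_n=\on{Re}(u(\theta)b_ne(n\theta))$. Its variance is
\[v=\sum_{n\in I_k}y_n^2=\tfrac12+\tfrac12\on{Re}\big(u(\theta)^2R(\theta)\big),\qquad\text{where }R(\theta)=\sum_{n\in I_k}b_n^2e(2n\theta).\]
By Parseval, $\int_{\mb{T}}|R|^2=\sum_{n\in I_k}|b_n|^4\le\beta_k^2$. So outside a set of measure at most $4\beta_k^2$ we have $|R(\theta)|\le1/2$, and hence $v\ge1/4$.

Fix such a $\theta$. We have $\mb{E}Y^4=3v^2-2\sum y_n^4\le3v^2$, so symmetry and the Paley--Zygmund inequality give
\[\mb{P}\big(Y\ge\tfrac14\big)\ge\frac12\,\mb{P}\Big(Y^2\ge\frac v4\Big)\ge\frac12\cdot\Big(\frac34\Big)^2\cdot\frac{v^2}{\mb{E}Y^4}\ge\frac3{32}.\]
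Kolmogorov's maximal inequality gives $\mb{P}(M_k>6)\le\mb{E}|X_k|^2/36=1/36$. By \eqref{eq:sandwich}, $\mb{E}F\ge3/32-1/36\ge1/16$.
\end{proof}

\subsection{Concentration of the measure of good points}\label{subsec:conc}

We now show that, up to a small error, at least a sixteenth of any prescribed set is good (Lemma~\ref{lem:key}). The first ingredient is the standard convex Poincar\'e inequality (see \cite[Chapter~3]{BLM13}), whose usual proof we include.

\begin{lemma}\label{lem:poincare}
Let $f:\mb{R}^d\to\mb{R}$ be convex and $L$-Lipschitz for the Euclidean norm, and let $\eps$ be uniform on $\{\pm1\}^d$. Then $\on{Var}f(\eps)\le2L^2$.
\end{lemma}

\begin{proof}
Let $\eps^i$ be $\eps$ with the $i$th sign reversed. Expanding $f(\eps)=\sum_T\widehat f(T)\prod_{i\in T}\eps_i$ over subsets $T\subseteq\{1,\ldots,d\}$, we find
\[\on{Var}f(\eps)\le\sum_T(\#T)\widehat f(T)^2=\frac14\sum_i\mb{E}\big(f(\eps)-f(\eps^i)\big)^2=\frac12\,\mb{E}\sum_i\big(f(\eps)-f(\eps^i)\big)_+^2.\]
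If $g$ is a subgradient of $f$ at $\eps$, then $\snorm{g}_2\le L$ and $f(\eps)-f(\eps^i)\le2|g_i|$. The last sum is therefore at most $4L^2$.
\end{proof}

The second ingredient supplies the Lipschitz constant. It is here that we gain from averaging over $\theta$.

\begin{lemma}\label{lem:maximal}
For all $x\in\mb{R}^{I_k}$ we have $\int_{\mb{T}}M_k(\theta,x)\,d\theta\le3\beta_k^{1/2}\snorm{x}_2$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_k$. Cut $I_k$ from left to right into intervals $T_1,\ldots,T_r$, ending each one as soon as its sum of $|b_n|^2$ reaches $\beta$; the last interval may fall short. Then $r\le1/\beta+1\le2/\beta$, and $\sum_{n\in T_j}|b_n|^2\le\beta+\beta^2\le2\beta$ for each $j$. An initial segment of $I_k$ consists of some whole intervals and part of one more. Applying Cauchy--Schwarz to that part gives
\[M_k(\theta,x)\le\sum_{j=1}^r\Big|\sum_{n\in T_j}x_nb_ne(n\theta)\Big|+\sqrt{2\beta}\,\snorm{x}_2.\]
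By Parseval, the $j$th summand has integral at most $\beta(\sum_{n\in T_j}x_n^2)^{1/2}$. These bounds add up to at most $\beta\sqrt r\,\snorm{x}_2\le\sqrt{2\beta}\,\snorm{x}_2$, and the lemma follows as $2\sqrt2\le3$.
\end{proof}

Define the \emph{deficit} of a Borel set $A\subseteq\mb{T}$ to be
\[D_k(A)=\big(\tfrac1{16}|A|-|A\cap\mc{G}_k|\big)_+.\]

\begin{lemma}\label{lem:key}
If $A$ depends only on $(\eps_n)_{n<N_k}$, then $\mb{E}D_k(A)\le70\beta_k^{1/2}$.
\end{lemma}

\begin{proof}
It is enough to prove this under our conditioning, which fixes $A$. As functions of $x$, $Y$ is linear and $M_k$ is a seminorm with $|Y|\le M_k$. Hence $\phi$ is convex in $x$, and
\[|\phi(\theta,x)-\phi(\theta,x')|\le8M_k(\theta,x-x').\]
Both properties pass to $\phi_+$ and $(\phi-1)_+$. By Lemma~\ref{lem:maximal}, the functions
\[f_0(x)=\int_A\phi(\theta,x)_+\,d\theta\qquad\text{and}\qquad f_1(x)=\int_A(\phi(\theta,x)-1)_+\,d\theta\]
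are thus convex and $24\beta_k^{1/2}$-Lipschitz. The random variable $W=\int_AF(\theta)\,d\theta$ equals $|A|-f_0+f_1$, so Lemma~\ref{lem:poincare} gives
\[\mb{E}|W-\mb{E}W|\le2\cdot\sqrt2\cdot24\beta_k^{1/2}\le68\beta_k^{1/2}.\]
Moreover $|A\cap\mc{G}_k|\ge W$ by \eqref{eq:sandwich}, and $\mb{E}W\ge(|A|-4\beta_k^2)/16$ by Lemma~\ref{lem:one-pt}. Therefore $D_k(A)\le|W-\mb{E}W|+\beta_k^2/4$, and we take expectations.
\end{proof}

\subsection{Completing the proof}\label{subsec:comp}

We now drop the conditioning. Given a starting index $K\ge1$, define the compact sets of survivors
\[\mc{A}_K=\mb{T},\qquad\mc{A}_{k+1}=\mc{A}_k\cap\mc{G}_k\quad(k\ge K),\qquad\mc{A}=\bigcap_{k\ge K}\mc{A}_k.\]
The set $\mc{A}_k$ depends only on $(\eps_n)_{n<N_k}$, and $P(e(\theta))$ converges for every $\theta\in\mc{A}$ by Lemma~\ref{lem:conv}. We will twice use the following observation about nonnegative sequences $(m_k)_{k\ge K}$ and $(d_k)_{k\ge K}$:
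\begin{equation}\label{eq:recursion}
\text{if }\ m_K=1,\quad m_{k+1}\ge\frac{m_k}{16}-d_k\quad\text{and}\quad\sum_{k\ge K}16^kd_k<1,\quad\text{then every }m_k\text{ is positive}.
\end{equation}
Indeed, induction gives $16^{k-K}m_k\ge1-\sum_{K\le j<k}16^{j+1-K}d_j>0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By definition, $|\mc{A}_{k+1}|\ge|\mc{A}_k|/16-D_k(\mc{A}_k)$. Lemma~\ref{lem:key} and Markov's inequality give
\[\mb{P}\Big(\sum_{k\ge K}16^kD_k(\mc{A}_k)\ge1\Big)\le70\sum_{k\ge K}16^k\beta_k^{1/2}.\]
Outside this event, every $\mc{A}_k$ has positive measure by \eqref{eq:recursion}, so $\mc{A}\ne\emptyset$ by compactness and $P$ has a convergent point on the circle. Since $\beta_k^{1/k}\to0$, the right side tends to $0$ as $K\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}

To bound the dimension of $\mc{A}$ from below, we run the same recursion while deleting the arcs of a proposed cover, each at its own scale, and check that some point still survives. Since the cover may depend on all of the signs, we first apply Lemma~\ref{lem:key} on a fixed grid.

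\subsection*{Localizing the deficit}

Let $\rho_k=\beta_k^{1/8}\le1$, and partition $\mb{T}$ into $\lceil\rho_k^{-2}\rceil$ equal half-open arcs, which we call $k$-cells. For $k\ge K$ put
\[\Delta_k=\sum_{k\text{-cells }Q}D_k(\mc{A}_k\cap Q).\]
Lemma~\ref{lem:key} gives $\mb{E}\Delta_k\le2\rho_k^{-2}\cdot70\rho_k^4=140\rho_k^2$. Summing over cells, we see that every union $V$ of $k$-cells satisfies
\begin{equation}\label{eq:cells}
|\mc{A}_{k+1}\cap V|\ge\tfrac1{16}|\mc{A}_k\cap V|-\Delta_k.
\end{equation}

\subsection*{Escaping a cover}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Fix $s\in(0,1)$ and set $d_k=\Delta_k+3\rho_k^{1-s}$. Since $\rho_k^{1/k}\to0$, Markov's inequality shows that $\sum_{k\ge K}16^kd_k<1$ with probability tending to $1$ as $K\to\infty$. We claim that on this event $\mc{A}$ has dimension at least $s$. The theorem follows by letting $K\to\infty$, and then $s\to1$ along a sequence.

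Suppose that the dimension is less than $s$. Being compact, $\mc{A}$ is then covered by a finite family $\mc{J}$ of open arcs with $\sum_{J\in\mc{J}}|J|^s<\rho_K^s\le1$. For $k\ge K$ define
\[U_k=\mb{T}\setminus\bigcup_{J\in\mc{J}:\,|J|\ge\rho_k}J\qquad\text{and}\qquad m_k=|\mc{A}_k\cap U_k|.\]
Every arc of $\mc{J}$ is shorter than $\rho_K$, so $m_K=1$.

Let $V_k$ be the union of the $k$-cells contained in $U_k$. Any other cell meeting $U_k$ contains an endpoint of an arc of $\mc{J}$ of length at least $\rho_k$. As $\sum|J|\le1$, there are at most $\rho_k^{-1}$ such arcs, and so $|U_k\setminus V_k|\le2\rho_k^{-1}\rho_k^2=2\rho_k$. Also,
\[|U_k\setminus U_{k+1}|\le\sum_{J\in\mc{J}:\,|J|<\rho_k}|J|\le\rho_k^{1-s}\sum_{J\in\mc{J}}|J|^s\le\rho_k^{1-s}.\]
Combining these two bounds with \eqref{eq:cells}, we obtain
\[m_{k+1}\ge|\mc{A}_{k+1}\cap V_k|-\rho_k^{1-s}\ge\frac{m_k-2\rho_k}{16}-\Delta_k-\rho_k^{1-s}\ge\frac{m_k}{16}-d_k.\]
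By \eqref{eq:recursion}, $m_k>0$ for all $k\ge K$.

On the other hand, the compact sets $\mc{A}_k$ decrease to $\mc{A}$, so for large $k$ they lie in the open set $\bigcup_{J\in\mc{J}}J$. Since $\mc{J}$ is finite and $\rho_k\to0$, for large $k$ the complement of this open set is $U_k$. Thus $m_k=0$ for large $k$, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration inequalities: A nonasymptotic theory of independence}, Oxford University Press, 2013.

\bibitem{DE59}
A.~Dvoretzky and P.~Erd\H{o}s, \emph{Divergence of random power series}, Michigan Math. J. \textbf{6} (1959), 343--347.

\bibitem{Erd61}
P.~Erd\H{o}s, \emph{Some unsolved problems}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{6} (1961), 221--254.

\bibitem{KS23}
S.~Kakaroumpas and O.~Soler i Gibert, \emph{Preimages under linear combinations of iterates of finite Blaschke products}, arXiv:2311.02717.

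\bibitem{MS25}
M.~Michelen and M.~Sawhney, \emph{Convergent points for random power series on the unit circle}, arXiv:2509.02729.

\bibitem{NP24}
A.~Nishry and E.~Paquette, \emph{The image of random analytic functions: coverage of the complex plane via branching processes}, arXiv:2403.19380.

\bibitem{Wei59}
M.~Weiss, \emph{Concerning a theorem of Paley on lacunary power series}, Acta Math. \textbf{102} (1959), 225--238.

\end{thebibliography}

\end{document}
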